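\documentclass[11pt]{article}
\usepackage[letterpaper,margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Anc}{Anc}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\last}{last}
\DeclareMathOperator{\poly}{poly}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\reach}{\rightsquigarrow}
\newcommand{\DC}{\textsc{DC}}
\newcommand{\RSA}{\textsc{RSA}}

\title{Descendant Counting and Aggregation in Minor-Free Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
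The \emph{descendants} of a vertex of a digraph are the vertices it can reach. We study two problems on an $n$-vertex digraph: (1) \emph{Descendant Counting} (\DC), which asks for the exact number of descendants of every vertex, and thus for the size of the transitive closure; and (2) \emph{Reachable-Set Aggregation} (\RSA), which asks for an index returning the total weight of any Boolean combination of a constant number of descendant and ancestor sets. Under the Strong Exponential Time Hypothesis (SETH), \DC{} needs essentially quadratic time even on sparse digraphs. For digraphs with no $K_h$ minor, earlier techniques give $\Oh(n^{2-1/h})$ time.

For every fixed $h$, we solve \DC{} on these digraphs in $\Oh(n\log^{8h}n)$ time. For \RSA, we give an index with near-linear construction time that supports queries and weight updates in polylogarithmic time. It follows that posets whose cover graphs exclude a fixed minor have near-linear zeta and M\"obius transforms. It also follows that, under SETH, \DC{} on a class closed under topological minors takes either near-linear or essentially quadratic time. We start from a recent path decomposition of W{\l}odarczyk, which expresses the descendants of a vertex as a union of polylogarithmically many simple sets. We show that this union has an inclusion--exclusion formula in which every term involves fewer than $h$ sets, and that the formula can be found and evaluated by orthogonal range counting.
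\end{abstract}

\section{Introduction}\label{sec:intro}

Directed graphs describe dependencies, such as those among tasks, software packages, citations, or versions of a file. Two basic questions about a vertex $u$ are \emph{which} vertices it reaches and \emph{how many}. We write $\Des(u)$ for the set of vertices reachable from $u$ and $\Anc(u)$ for the set of vertices that reach $u$; both contain $u$. One graph search finds $\Des(u)$. Repeating the search from every vertex takes quadratic time on a sparse digraph, although the $n$ numbers $|\Des(u)|$ occupy only linear space.

We consider the following two problems.

\begin{problem}[Descendant Counting (\DC)]
Given a digraph $G=(V,E)$ with $n$ vertices, output $|\Des(u)|$ for every $u\in V$.
\end{problem}

The sum of these numbers is the size of the (reflexive) transitive closure of $G$.

\begin{example}\label{ex:main}
Let $V=\{1,\dots,6\}$, with arcs $1\to2$, $1\to3$, $1\to4$, $2\to5$, $3\to5$, $3\to6$, and $4\to6$. The solution to \DC{} is $(6,2,3,2,1,1)$. Adding $1$ to the counts of the out-neighbors of vertex $1$ gives $8$ rather than $6$, since vertices $5$ and $6$ are counted twice.
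\end{example}

\begin{problem}[Reachable-Set Aggregation (\RSA)]
Fix an integer $c\geq1$. Preprocess a digraph whose vertices have weights $w(v)$ from an abelian group. A \emph{query} gives a function $f:\{0,1\}^c\to\{0,1\}$ and names sets $R_1,\dots,R_c$, each of the form $\Des(u)$ or $\Anc(u)$. Its answer is the total weight of the vertices $v$ with $f([v\in R_1],\dots,[v\in R_c])=1$. An \emph{update} changes the weight of one vertex.
\end{problem}

\begin{example}[continuing Example~\ref{ex:main}]
With unit weights, the query for $\Des(1)\cap\Anc(5)$, the set of vertices between $1$ and $5$, returns $4$. The query for $\Des(3)\setminus\Des(2)$ returns $2$.
\end{example}

\subparagraph{Motivation.} The size of a transitive closure is the output size of a basic recursive database query, and its estimation has long been studied~\cite{LN89,Coh97}. Descendant counts also enter the definition of closeness centrality in digraphs that are not strongly connected~\cite{Bor16}. Cohen~\cite{Coh97} approximates all the counts within a factor $1\pm\varepsilon$ in near-linear time. In contrast, Borassi~\cite{Bor16} showed that SETH rules out an $\Oh(n^{2-\varepsilon})$-time exact algorithm, even for sparse digraphs. This raises the question of which classes of digraphs admit exact counting in near-linear time. To our knowledge, the question has been open for digraphs that exclude a fixed minor.

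\RSA{} covers the numbers of common descendants and the sizes of intervals in a partial order. It also covers the zeta transform, which multiplies a vector by the reachability matrix. Fast algorithms for this transform and its inverse have been sought for various classes of posets~\cite{BHK16,KKW16,PSP22}.

\subparagraph{Challenges.} For $K_h$-minor-free digraphs, Karczmarz and Zheng~\cite[Section~1.1]{KZ25} build a reachability oracle in $\Oh(n^{2-1/h})$ time by listing the reachability patterns of the pieces of an $r$-division. Storing a counter with each pattern solves \DC{} in the same time. All earlier bounds that we know of have an exponent tending to $2$ as $h$ grows.

W{\l}odarczyk~\cite{Wlo26} has just constructed a reachability oracle for these digraphs in near-linear time. This does not solve \DC. Labels of the kind used in such oracles express $\Des(u)$ as a union of $k=\Oh(\log^7n)$ sets, each defined by one comparison. The sets overlap, and a vertex must be counted once however many of them contain it. Inclusion--exclusion has $2^k$ terms, and range counting in $k$ dimensions is also too slow. Short labels alone cannot suffice, since the hard instances of Section~\ref{sec:lower} are built around $\Oh(\log n)$ vertices that serve as hubs for all relevant pairs. The excluded minor has to be used a second time.

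\subparagraph{Contributions and Paper Organization.} Our results are as follows.

\textbf{1.} We solve \DC{} on $K_h$-minor-free digraphs in $\Oh(n\log^{8h}n)$ time, for every fixed $h\geq3$. The main observation is that, among any $h$ of the sets whose union is $\Des(u)$, some region of the Venn diagram is empty. Each empty region gives an identity that removes an $h$-fold intersection from the inclusion--exclusion formula. The resulting formula depends on $u$, but all vertices can find and evaluate their formulas using one shared collection of range trees. See Section~\ref{sec:dc}.

\textbf{2.} We give an index for \RSA{} with construction time $n\log^{\Oh(ch)}n$ and worst-case query and update time $\log^{\Oh(ch)}n$. As a consequence, the zeta and M\"obius transforms of a poset with a $K_h$-minor-free cover graph take $n\log^{\Oh(h)}n$ additions and subtractions. See Section~\ref{sec:rsa}.

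\textbf{3.} We combine our algorithm with the known quadratic lower bound to classify \DC, under SETH, on every class closed under topological minors. We also note that an exponential dependence on $h$ is unavoidable. See Section~\ref{sec:lower}.

Section~\ref{sec:prelim} states the tools that we use, including the decomposition of~\cite{Wlo26}. Everything that we add to that decomposition is deterministic. Section~\ref{sec:related} discusses earlier work, and Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelim}

We work in the word RAM with $\Theta(\log n)$-bit words, and adding or subtracting two weights takes unit time. The parameters $h\geq3$ and $c\geq1$ are fixed. Hidden factors may depend on them, but hidden constants in exponents are absolute. We write $[s]=\{1,\dots,s\}$ and assume $n\geq2$.

\subparagraph{Digraphs and Minors.} The digraph $G=(V,E)$ has no loops or parallel arcs, and it may have cycles. For $W\subseteq V$, we write $u\reach_W v$ if $G[W]$ contains a directed path, possibly of length zero, from $u$ to $v$. Connectivity, spanning trees, and minors refer to the underlying undirected graph. A graph has a \emph{$K_h$ minor} if it has $h$ disjoint nonempty connected vertex sets with an edge between every two of them. In Sections~\ref{sec:dc} and~\ref{sec:rsa}, $G$ has no $K_h$ minor, so $|E|=\Oh(n)$~\cite{Mad67}.

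\subparagraph{Path Decompositions.} A path in a rooted tree is \emph{vertical} if one of its ends is an ancestor of the other. A \emph{$(p,D)$-decomposition} of $G$ is a rooted forest with at most $D$ levels whose nodes, called \emph{cells}, are connected vertex sets with the following properties.
\begin{enumerate}
\item The roots are the connected components of $G$.
\item Every cell $C$ has a rooted spanning tree $T_C$ of $G[C]$ and a family $\mathcal P_C$ of at most $p$ vertical paths of $T_C$.
\item The children of $C$ are the components that remain of $G[C]$ after deleting the vertices of these paths. In a leaf, nothing remains.
\end{enumerate}
A vertex belongs to at most $D$ cells, and these cells form a chain under inclusion.

We use the following result as a black box. It is Theorem~41 of~\cite{Wlo26}, in the form described in Section~1.1 of that paper, applied to each component.

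\begin{theorem}[W{\l}odarczyk~\cite{Wlo26}]\label{thm:decomp}
Let $G$ be a $K_h$-minor-free graph with $n$ vertices. Suppose that an arbitrary procedure supplies the spanning tree $T_C$ whenever a cell $C$ is created. One can choose the families $\mathcal P_C$ so as to obtain a $(p,D)$-decomposition with $p=\poly(h)\log^6n$ and $D=\poly(h)\log n$. This takes $2^{\poly(h)}n\log^{23}n$ time in addition to the time spent by the procedure.
\end{theorem}

\subparagraph{Orthogonal Range Sums.} Let $d$ be fixed. A range tree~\cite{Lue78,Ben80} on $N\leq n$ weighted points in $\mathbb Z^d$, not necessarily distinct, is built in $\Oh(N\log^dn)$ time. In $\Oh(\log^dn)$ time, it returns the total weight of the points in an orthant or changes the weight of a point.

Our points have many coordinates, few of which are nonzero. Suppose that each vertex $v$ has integer coordinates $\phi_\gamma(v)\in\{0,\dots,n\}$, where the index $\gamma$ fits in $\Oh(1)$ words, and that the nonzero coordinates are given as a list. A \emph{threshold set} is a set $\{v:\phi_\gamma(v)\geq t\}$ with $t\geq1$. It is specified by the pair $(\gamma,t)$. The intersection of an empty family of sets is $V$.

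\begin{lemma}\label{lem:range}
Let $d\geq1$ be fixed, and suppose that each vertex has at most $\kappa\geq1$ nonzero coordinates, where $\kappa=n^{\Oh(1)}$. In $\Oh(n\kappa^d\log^dn)$ time, we can build a structure that returns the total weight of the intersection of any at most $d$ threshold sets in $\Oh(\log^dn)$ time. Changing a weight takes $\Oh(\kappa^d\log^dn)$ time.
\end{lemma}

\begin{proof}
For a set $J$ of at most $d$ indices, let $V_J$ consist of the vertices whose coordinates in $J$ are all nonzero. A vertex belongs to $\Oh(\kappa^d)$ such sets. We list these memberships and sort them by $J$. For each nonempty $V_J$, we build a range tree on the points $(\phi_\gamma(v))_{\gamma\in J}$, $v\in V_J$. For $J=\emptyset$, we just keep the total weight.

In a query, we keep the largest threshold for each index, and let $J$ be the set of indices that occur. All thresholds are positive, so the intersection lies in $V_J$ and corresponds to an orthant. We locate $J$ by binary search and query its tree, returning zero if it has none. A weight change affects $\Oh(\kappa^d)$ trees.
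\end{proof}

\section{Algorithm for the \DC{} Problem}\label{sec:dc}

\subparagraph{High-Level Idea.} Phases~1 and~2 write every set $\Des(u)$ as a union of few threshold sets. They use the layering and the labels of Thorup~\cite{Tho04}, and W{\l}odarczyk~\cite[Section~6.3]{Wlo26} derives a reachability oracle from Theorem~\ref{thm:decomp} with such labels. We include the details because we need a specific property: the threshold sets of $u$ are descendant sets in a \emph{chain} of subgraphs. Phase~3 uses this property to find empty regions in their Venn diagram. Phase~4 turns the empty regions into a short formula for $|\Des(u)|$.

\subparagraph{Phase 1: Choosing the Hubs.} We apply Theorem~\ref{thm:decomp}, supplying the following tree for each cell $C$. All reachability in this phase is within $G[C]$.

Choose a root $r\in C$ and let $L_0$ be the set of vertices reachable from $r$. Write $Z_i=L_0\cup\dots\cup L_i$. For $i\geq1$, the \emph{layer} $L_i$ consists of the vertices outside $Z_{i-1}$ that can reach $Z_{i-1}$ if $i$ is odd, or that can be reached from $Z_{i-1}$ if $i$ is even. Thus no arc leaves $Z_i$ for even $i$, and no arc enters $Z_i$ for odd $i$. As $C$ is connected, the next layer is nonempty until $C$ is exhausted.

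We find $L_i$ by a forward search for even $i$ and by a backward search for odd $i$. For $i\geq1$ the search can start from $L_{i-1}$ alone, because $Z_{i-2}$ is closed in the direction of the search. Hence all layers are found in time linear in the size of $G[C]$. The parent in $T_C$ of a vertex is the vertex from which it was discovered.

\begin{lemma}\label{lem:layers}
(a) Every directed path in $G[C]$ lies in two consecutive layers. (b) The intersection of a vertical path of $T_C$ with a layer is empty or is a directed path.
\end{lemma}

\begin{proof}
(a) Let $i$ be the least index of a layer met by the path, and let $x$ be a vertex of the path in $L_i$. If $i$ is even, the vertices after $x$ lie in $Z_i$, and the vertices before $x$ reach $Z_i$ and so lie in $Z_{i+1}$. If $i$ is odd, the two roles are exchanged.

(b) Layer indices do not decrease from parent to child, so the intersection is a contiguous subpath. The tree edges within a layer all point from parent to child, or all point from child to parent.
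\end{proof}

For every cell $C$, every path $P\in\mathcal P_C$, and every layer $L_i$ of $C$ that meets $P$, we create a \emph{hub} $q$. It consists of the \emph{domain} $W_q=C$ and the directed path $Q_q=P\cap L_i$. We denote the vertices of this path by $x_{q,1}\to x_{q,2}\to\dots\to x_{q,|Q_q|}$.

\subparagraph{Phase 2: Computing the Labels.} For a hub $q$ and a vertex $v$, define
\[
\first_q(v)=\min\{t: v\reach_{W_q}x_{q,t}\},\qquad
\last_q(v)=\max\{t: x_{q,t}\reach_{W_q}v\},
\]
where $\min\emptyset=\infty$ and $\max\emptyset=0$. Let $\Out(v)=\{q:\first_q(v)<\infty\}$ and $\In(v)=\{q:\last_q(v)>0\}$. For $q\in\Out(u)$, put
\[
A_q(u)=\{v:\last_q(v)\geq\first_q(u)\}.
\]
This is a threshold set for the coordinates $\phi_q=\last_q$. Throughout, $k=3pD=\Oh(\log^7n)$.

\begin{lemma}\label{lem:labels}
The following hold for every vertex $u$.
\begin{enumerate}
\item[(a)] $|\Out(u)|\leq k$ and $|\In(u)|\leq k$.
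\item[(b)] For $q\in\Out(u)$, we have $A_q(u)=\{v:x_{q,\first_q(u)}\reach_{W_q}v\}$.
\item[(c)] The domains $W_q$, $q\in\Out(u)$, form a chain under inclusion.
\item[(d)] $\Des(u)=\bigcup_{q\in\Out(u)}A_q(u)$.
\end{enumerate}
Given the decomposition, all the sets $\Out(u)$ and $\In(u)$ and their labels can be computed in $\Oh(kn)$ time.
\end{lemma}

\begin{proof}
(a) The vertex $u$ lies in at most $D$ cells. If it lies in layer $i$ of a cell, then by Lemma~\ref{lem:layers}(a) it can reach, or be reached from, only the hubs of that cell in layers $i-1$, $i$, and $i+1$. There are at most $3p$ of these.

(b) Since $Q_q$ is a directed path in $G[W_q]$, we have $x_{q,t}\reach_{W_q}v$ exactly when $t\leq\last_q(v)$.

(c) All these domains are cells containing $u$.

(d) The inclusion $\supseteq$ follows from (b). Conversely, let $\pi$ be a directed path from $u$ to $v$, and let $C$ be the deepest cell containing all of $\pi$. If $\pi$ avoided the paths of $\mathcal P_C$, it would lie in a child of $C$. So $\pi$ contains a vertex $x_{q,t}$ of a hub with $W_q=C$, and $\first_q(u)\leq t\leq\last_q(v)$.

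To compute $\first_q$, we search backward in $G[W_q]$ from $x_{q,1},x_{q,2},\dots$ in this order, never revisiting a vertex. A vertex first visited in the search from $x_{q,t}$ receives the value $t$. For $\last_q$, we search forward, taking the starting vertices in the opposite order. Only vertices with $q\in\Out(v)$ or $q\in\In(v)$, respectively, are visited. By (a), each adjacency list is scanned at most $2k$ times in total.
\end{proof}

\subparagraph{Phase 3: Finding Empty Regions.} Consider sets $A_1,\dots,A_s\subseteq V$ and index sets $I\subseteq J\subseteq[s]$. The \emph{region} $(I,J)$ is the set of vertices $v$ with $\{j\in J:v\in A_j\}=I$.

The next lemma adapts the argument that bounds the VC-dimension of balls in minor-free graphs~\cite{CEV07,LW24}. Those bounds concern a single graph, whereas each of our sets is defined in its own subgraph. We handle this by giving priority to larger subgraphs.

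\begin{lemma}\label{lem:region}
Let $V\supseteq W_1\supseteq\dots\supseteq W_h$, let $x_i\in W_i$, and let $A_i=\{v:x_i\reach_{W_i}v\}$ for $i\in[h]$. Then some region $(I,[h])$ with $1\leq|I|\leq2$ is empty.
\end{lemma}

\begin{proof}
Because the sets $W_i$ are nested,
\begin{equation}\label{eq:inherit}
\text{if } \ell\leq i,\ z\in A_\ell, \text{ and } z\reach_{W_i}v, \text{ then } v\in A_\ell.
\end{equation}
Suppose that all the regions in question are nonempty. Put $B_i=A_i\setminus\bigcup_{\ell<i}A_\ell$. These sets are disjoint. They are nonempty, since $B_i$ contains the region $(\{i\},[h])$. We show that they form a $K_h$ minor.

Let $v\in B_i$, and take a directed path from $x_i$ to $v$ in $G[W_i]$. All its vertices lie in $A_i$. By~\eqref{eq:inherit}, none lies in a set $A_\ell$ with $\ell<i$, as otherwise $v$ would too. So the path lies in $B_i$. Hence $x_i\in B_i$ and $B_i$ is connected.

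Now let $i<j$, and take $v$ in the region $(\{i,j\},[h])$. Then $v\in B_i$. Take a directed path from $x_j$ to $v$ in $G[W_j]$. Each of its vertices lies in $A_j$, and therefore in some $B_\ell$ with $\ell\leq j$. By~\eqref{eq:inherit}, $v\in A_\ell$, so $\ell\in\{i,j\}$. The path thus lies in $B_i\cup B_j$, starts in $B_j$, and ends in $B_i$. It contains an arc from $B_j$ to $B_i$.

This gives a $K_h$ minor of $G$, a contradiction.
\end{proof}

We build the structure of Lemma~\ref{lem:range} once, for the coordinates $\last_q$, with unit weights, $d=h$, and $\kappa=k$. We then process each vertex $u$ separately.

Let $A_1,\dots,A_s$, with $s\leq k$, be the sets $A_q(u)$ for $q\in\Out(u)$. Write $A_K=\bigcap_{j\in K}A_j$. We query $|A_K|$ for every $K\subseteq[s]$ with $|K|\leq h$. For each $J\subseteq[s]$ with $|J|=h$ and each $I\subseteq J$, the size of the region $(I,J)$ is then
\[
\sum_{I\subseteq K\subseteq J}(-1)^{|K\setminus I|}\,|A_K|.
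\]
By Lemma~\ref{lem:labels}(b,c), the sets $A_j$, $j\in J$, satisfy the assumptions of Lemma~\ref{lem:region} after reordering. So one of these sizes is zero, and we record a set $I_J$ for which the region $(I_J,J)$ is empty. This phase takes $\Oh(k^h\log^hn)$ time per vertex.

\subparagraph{Phase 4: Shortening the Formula.} It is known that every function on a subset of the Boolean cube of VC-dimension $d$ agrees with a polynomial of degree at most $d$~\cite{Gur97,Smo97}. We need an algorithmic form of this fact for the OR function.

\begin{lemma}\label{lem:formula}
Let $A_1,\dots,A_s\subseteq V$ with $s\geq1$. Suppose that we are given an empty region $(I_J,J)$ for every $J\subseteq[s]$ of size $h$. With $\Oh(s^h)$ additions and subtractions, we can compute integers $\lambda_K$ such that, for all $v\in V$,
\begin{equation}\label{eq:formula}
[v\in A_1\cup\dots\cup A_s]=\sum_{K\subseteq[s],\ |K|<h}\lambda_K\,[v\in A_K].
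\end{equation}
All integers that arise have $\Oh(s)$ bits.
\end{lemma}

\begin{proof}
Take variables $X_1,\dots,X_s$ and write $X_K=\prod_{j\in K}X_j$. Call two polynomials \emph{equivalent} if they agree at $([v\in A_1],\dots,[v\in A_s])$ for every $v\in V$. Since the region $(I_J,J)$ is empty, the product $\prod_{j\in I_J}X_j\prod_{j\in J\setminus I_J}(1-X_j)$ is equivalent to zero. Expanding it shows that
\begin{equation}\label{eq:rewrite}
X_J\quad\text{is equivalent to}\quad-\sum_{I_J\subseteq K\subsetneq J}(-1)^{|J\setminus K|}X_K.
\end{equation}

Set $F_0=1$. For $j=1,\dots,s$, obtain $F_j$ by expanding $F_{j-1}\cdot(1-X_j)$ and replacing each monomial of degree $h$ according to~\eqref{eq:rewrite}. By induction, $F_j$ is a multilinear polynomial in $X_1,\dots,X_j$ of degree less than $h$, and it is equivalent to $\prod_{i\leq j}(1-X_i)$. We take the $\lambda_K$ to be the coefficients of $1-F_s$.

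Each of the $s$ rounds processes $\Oh(s^{h-1})$ monomials, and each replacement has fewer than $2^h$ terms. A round multiplies the sum of the absolute values of the coefficients by at most $2^{h+1}$, which bounds their bit length.
\end{proof}

\begin{example}[continuing Example~\ref{ex:main}]
Deleting vertex $1$ leaves a graph with no $K_3$ minor. In it, let $A_1=\{2,5\}$, $A_2=\{3,5,6\}$, and $A_3=\{4,6\}$ be the descendant sets of $2$, $3$, and $4$. The region $(\{1,3\},[3])$ is empty, so $X_1X_2X_3$ may be replaced by $X_1X_3$. The formula becomes $X_1+X_2+X_3-X_1X_2-X_2X_3$, and the union has $2+3+2-1-1=5$ vertices.
\end{example}

Summing~\eqref{eq:formula} over $v$ and using Lemma~\ref{lem:labels}(d), we get
\begin{equation}\label{eq:count}
|\Des(u)|=\sum_{|K|<h}\lambda_K\,|A_K|,
\end{equation}
where the numbers $|A_K|$ are known from Phase~3. The result is at most $n$, so we can carry out all of Phase~4 modulo $n+1$. Each operation then takes constant time.

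\begin{theorem}\label{thm:dc}
For every fixed $h\geq3$, \DC{} can be solved on $K_h$-minor-free digraphs in $\Oh(n\log^{8h}n)$ time.
\end{theorem}

\begin{proof}
Correctness follows from~\eqref{eq:count}. Phase~1 takes $\Oh(n\log^{23}n)$ time by Theorem~\ref{thm:decomp}, as the spanning trees cost $\Oh(Dn)$ in total. Phase~2 takes $\Oh(kn)$ time. Building the range trees and running Phases~3 and~4 for all vertices takes $\Oh(nk^h\log^hn)$ time. Since $k=\Oh(\log^7n)$ and $8h>23$, the bound follows.
\end{proof}

Planar digraphs do not need Theorem~\ref{thm:decomp}. For any rooted spanning tree of a planar graph, one can find in linear time three vertical paths whose deletion leaves components of at most half the size~\cite{LT79,Tho04}. This gives $k=\Oh(\log n)$, and with $h=5$ the algorithm runs in $\Oh(n\log^{10}n)$ time.

\section{Index for the \RSA{} Problem}\label{sec:rsa}

\subsection{The \RSA{} Index}

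\subparagraph{High-Level Idea.} Identity~\eqref{eq:formula} holds for each vertex $v$ separately. It therefore remains valid under any weights, and the identities of different sets can be multiplied together.

\subparagraph{Construction.} We run Phases~1 to~4, now with exact integer coefficients, and store the formula~\eqref{eq:formula} of every set $\Des(u)$.

We do the same for ancestors, using the same hubs. Define a second coordinate $\phi'_q(v)=|Q_q|+1-\first_q(v)$ for $q\in\Out(v)$, and $\phi'_q(v)=0$ otherwise. Reversing all arcs of $G$ turns $\phi'_q$ into $\last_q$ and leaves the underlying graph unchanged. By Lemma~\ref{lem:labels} with the directions exchanged, $\Anc(u)$ is the union, over $q\in\In(u)$, of the threshold sets $\{v:\phi'_q(v)\geq|Q_q|+1-\last_q(u)\}$. Lemma~\ref{lem:region} applies to these sets in the reversed digraph. Phases~3 and~4 thus give a formula for every set $\Anc(u)$.

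Finally, we build the structure of Lemma~\ref{lem:range} for all the coordinates $\phi_q$ and $\phi'_q$, with the weights $w$, $d=ch$, and $\kappa=2k$.

\subparagraph{Querying.} Write the query function as a multilinear polynomial,
\[
f(Y_1,\dots,Y_c)=\sum_{S\subseteq[c]}\alpha_S\prod_{i\in S}Y_i,
\]
whose coefficients are integers of absolute value at most $2^c$. Substitute the stored formula of $[v\in R_i]$ for $Y_i$, and expand. A product of indicators is the indicator of the intersection. We obtain an identity
\[
f([v\in R_1],\dots,[v\in R_c])=\sum_{t=1}^{M}\beta_t\,[v\in U_t]\qquad\text{for all }v\in V,
\]
where $M=\Oh(k^{c(h-1)})$, each $\beta_t$ is an integer with $\Oh(k)$ bits, and each $U_t$ is an intersection of at most $c(h-1)$ threshold sets. We query the total weight $w(U_t)$ of each $U_t$ and return $\sum_t\beta_t\,w(U_t)$. An update is passed to the structure of Lemma~\ref{lem:range}; the formulas do not change.

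\begin{theorem}[\RSA{} Index]\label{thm:rsa}
For fixed $h\geq3$ and $c\geq1$, every $K_h$-minor-free digraph has an index for \RSA{} that is constructed in $n\log^{\Oh(ch)}n$ time and space. Queries and updates take $\log^{\Oh(ch)}n$ time in the worst case.
\end{theorem}

\begin{proof}
Multiplying the identity above by $w(v)$ and summing over $v$ shows that the answer is correct. Exact coefficients have $\Oh(k)$ bits, so they slow Phase~4 by a factor $\Oh(k)$. The remaining construction time and the update time are given by Lemma~\ref{lem:range}. A query has $M$ terms. Each requires one range query, a constant number of products of $\Oh(k)$-bit integers, and the multiplication of a weight by $\beta_t$. The last step takes $\Oh(k)$ group operations by repeated doubling. As $k=\Oh(\log^7n)$, all the bounds follow.
\end{proof}

\subsection{Zeta and M\"obius Transforms}

Let $G$ be acyclic; for instance, let it be the cover graph of a poset with its edges oriented upward. The \emph{zeta transform} maps weights $w$ to the function $g(u)=\sum_{v\in\Des(u)}w(v)$. The \emph{M\"obius transform} is its inverse.

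\begin{corollary}\label{cor:mobius}
For fixed $h\geq3$, both transforms of a $K_h$-minor-free acyclic digraph can be computed with $n\log^{\Oh(h)}n$ additions and subtractions. The sequence of operations depends only on $G$ and can be generated in $n\log^{\Oh(h)}n$ time.
\end{corollary}

\begin{proof}
We use Theorem~\ref{thm:rsa} with $c=1$. The zeta transform takes $n$ queries. For the M\"obius transform, start with all stored weights equal to zero and process the vertices in reverse topological order. When $u$ is processed, its proper descendants already store their correct weights, while $u$ still stores zero. Hence $w(u)$ equals $g(u)$ minus the answer to the query $\Des(u)$. We store this value with one update. The index never branches on a weight, so the sequence of operations depends only on $G$.
\end{proof}

\section{Limits of Near-Linear Counting}\label{sec:lower}

A class of undirected graphs is \emph{closed under topological minors} if it contains every graph that has a subdivision occurring as a subgraph of a member. We show that, among such classes, Theorem~\ref{thm:dc} covers every tractable case. The reduction is essentially that of Borassi~\cite{Bor16}, and the reading in terms of $h$ follows the treewidth lower bounds of Abboud, Vassilevska Williams, and Wang~\cite{AVW16}.

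We use the following consequence of SETH~\cite{Wil05}. For every $\varepsilon>0$ there is a constant $\gamma$ such that no $\Oh(N^{2-\varepsilon})$-time algorithm decides whether two sets $\mathcal X,\mathcal Y\subseteq\{0,1\}^d$ of $N$ vectors each, with $d=\lceil\gamma\log N\rceil$, contain an orthogonal pair $x\in\mathcal X$, $y\in\mathcal Y$.

\begin{theorem}\label{thm:dichotomy}
Assume SETH, and let $\varepsilon>0$.
\begin{enumerate}
\item[(a)] Let $\mathcal C$ be closed under topological minors, and consider digraphs whose underlying graphs belong to $\mathcal C$. If all members of $\mathcal C$ exclude some fixed clique as a minor, then \DC{} can be solved in $n$ times polylogarithmic time. Otherwise, the size of the transitive closure cannot be computed in $\Oh(n^{2-\varepsilon})$ time, even for acyclic digraphs.
\item[(b)] When $h$ is part of the input, the size of the transitive closure of a $K_h$-minor-free digraph cannot be computed in $2^{o(h)}n^{2-\varepsilon}$ time.
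\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $\varepsilon<1$. Given $\mathcal X$ and $\mathcal Y$, create a vertex for each vector and for each coordinate $i\in[d]$. Add the arc $x\to i$ if $x_i=1$, and the arc $i\to y$ if $y_i=1$. Attach a new source $x'\to x$ to each $x\in\mathcal X$, and a new sink $y\to y'$ to each $y\in\mathcal Y$. Then $x'$ reaches $y'$ exactly when $x$ and $y$ are not orthogonal.

For $a,b\in\{0,1\}$, let $t_{ab}$ be the size of the transitive closure when the new sources are kept only if $a=1$ and the new sinks are kept only if $b=1$. No new source or sink is an internal vertex of a directed path. Therefore $t_{11}-t_{10}-t_{01}+t_{00}$ is the number of pairs $(x',y')$ such that $x'$ reaches $y'$. It is less than $N^2$ exactly when there is an orthogonal pair.

For (b), deleting the $d$ coordinate vertices leaves a forest, so these four digraphs have no $K_{d+3}$ minor. They have $\Oh(N)$ vertices. An algorithm as in (b) would thus take $N^{2-\varepsilon+o(1)}$ time for every $\gamma$, which contradicts SETH.

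The first case of (a) is Theorem~\ref{thm:dc}. In the second case, every graph is a minor of a member of $\mathcal C$. A minor of maximum degree at most $3$ is also a topological minor~\cite[Section~1.7]{Die17}, so $\mathcal C$ contains all graphs of maximum degree at most $3$. In the construction above, replace each vertex other than the new sources and sinks by a directed path having one vertex for each incident arc, with the incoming arcs placed first. The result is acyclic, has maximum degree at most $3$, and has $\Oh(N\log N)$ vertices. Reachability from the sources $x'$ to the sinks $y'$ is unchanged, so the same alternating sum decides the instance. An $\Oh(n^{2-\varepsilon})$-time algorithm would again contradict SETH.
\end{proof}

\section{Related Work}\label{sec:related}

Reachability labels based on directed path separators are due to Thorup~\cite{Tho04} for planar digraphs. Abraham and Gavoille~\cite{AG06} proved that minor-free graphs have separators made of few shortest paths. W{\l}odarczyk~\cite{Wlo26} gave a near-linear construction with polylogarithmically many paths, valid for arbitrary spanning trees, and applied it to distance oracles, reachability oracles, emulators, and dynamic reachability. Theorem~\ref{thm:decomp} is the one deep result that our upper bounds use. In the planar case, Thorup's recursion encloses each subproblem by a constant number of directed paths, so range counting could be applied there more directly. We have not seen this in print, and we do not regard the planar case as our main contribution.

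Bounded VC-dimension is the basis of the subquadratic algorithms for minor-free digraphs of Le and Wulff-Nilsen~\cite{LW24} and of Karczmarz and Zheng~\cite{KZ25}. These works treat distances, which our results do not. They use the dimension bound to limit the number of patterns on a piece of polynomial size. We use it to limit the degree of a formula over polylogarithmically many sets.

Cabello and Knauer~\cite{CK09} used orthogonal range searching to sum distances in graphs of bounded treewidth; see also~\cite{AVW16,BHM20}. In that approach the dimension grows with the size of the separator. In ours it stays at $h$, however many paths the separators have. Goaoc et al.~\cite{GMP15} construct short inclusion--exclusion formulas for arbitrary set families whose Venn diagrams have few regions. Lemma~\ref{lem:formula} instead follows the polynomial proofs of the Sauer--Shelah lemma~\cite{Gur97,Smo97}.

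Fast zeta and M\"obius transforms are known for lattices with few irreducible elements~\cite{BHK16}, for semimodular lattices and posets with suitable edge labelings~\cite{KKW16}, and for posets of small width~\cite{PSP22}. Corollary~\ref{cor:mobius} assumes neither a lattice structure nor small width.

\section{Conclusion}\label{sec:conclusion}

For digraphs that exclude a fixed minor, we have reduced the time for counting all descendants exactly from $\Oh(n^{2-1/h})$ to near-linear. The same formulas give an index for weighted queries and near-linear zeta and M\"obius transforms. The results are theoretical: they inherit a factor $2^{\poly(h)}$ from Theorem~\ref{thm:decomp}, and we have not implemented them.

Two questions remain. Theorem~\ref{thm:dichotomy}(b) does not exclude a bound $f(h)\,n\log^{\Oh(1)}n$ in which the exponent of the logarithm is independent of $h$. Also, our formulas use subtraction, so they do not give sums over descendant sets for weights in an arbitrary commutative semigroup.

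\end{document}
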